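\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The spinorial Yamabe equation on conformally flat manifolds]{A min--max Keller problem and the spinorial Yamabe equation on conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spinorial Yamabe equation $D\psi=\pm|\psi|^{2/(n-1)}\psi$ has a nontrivial solution on every closed locally conformally flat spin manifold without harmonic spinors. In dimensions $3$ and $4$, conformal flatness can be dropped if the manifold is not simply connected. We need neither a nonzero mass endomorphism nor a strict Aubin-type inequality. The solution comes from a two-parameter min--max for the lowest positive Dirac eigenvalue, seen as a function of a potential in $L^n$. Compactness follows from a rigidity theorem: on the round sphere, a solution which is a first eigenspinor of its own potential is conformal to a Killing spinor.
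\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Yamabe problem asks for a metric of constant scalar curvature in a given conformal class. Its classical solution has two parts~\cite{LP87}. A conformally invariant infimum is attained when it is strictly smaller than on the round sphere, and this strict inequality holds in every other conformal class. For locally conformally flat manifolds, and in low dimensions, the second part rests on the positive mass theorem.

The corresponding problem for the Dirac operator goes back to Ammann~\cite{Amm09}. Let $(M,g)$ be a closed connected manifold of dimension $n\ge2$ with a fixed spin structure, and let $D$ be its Dirac operator. One looks for a nontrivial solution of the \emph{spinorial Yamabe equation}
\begin{equation}\label{eq:SY}
\boxed{D\psi=\pm|\psi|^{\frac2{n-1}}\psi.}
\end{equation}
Away from its zeros, a solution gives an eigenspinor of constant length for the metric $|\psi|^{4/(n-1)}g$. The volume of this metric is the \emph{energy} $E(\psi):=\int_M|\psi|^{2n/(n-1)}$. On the round sphere, Killing spinors give solutions of energy
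\[
E_*:=(n/2)^n\,|\bS^n|.
\]

Equation~\eqref{eq:SY} is tied to an eigenvalue optimization problem of the kind introduced by Keller~\cite{Kel61}. For $0\le V\in L^n(M)$, let $\lambda_1(V)$ be the lowest positive eigenvalue of $D\psi=\lambda V\psi$, and set
\begin{equation}\label{eq:Keller}
\boxed{\Lambda(M):=\inf\bigl\{\lambda_1(V),\quad V\ge0,\quad \|V\|_{L^n}\le1\bigr\}.}
\end{equation}
If $V$ is smooth and positive, $\lambda_1(V)$ is the first positive Dirac eigenvalue of $V^2g$, so $\Lambda(M)$ is the B\"ar--Hijazi--Lott invariant. One always has $\Lambda(M)^n\le E_*$~\cite{AGHM08}, and if the inequality is strict, then~\eqref{eq:SY} has a solution~\cite{Amm09}.

For locally conformally flat manifolds with $\ker D=\{0\}$, Ammann, Humbert and Morel~\cite{AHM06} proved the strict inequality, for $D$ or for $-D$, when the \emph{mass endomorphism} is nonzero. This is the constant term in the expansion of the Green function of $D$. However, it obeys no positive mass theorem: it vanishes identically on all surfaces and on flat tori. The solvability of~\eqref{eq:SY} was thus left open even in this class. Our main result settles it.

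\begin{theorem}[Existence of solutions]\label{thm:main}
Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge2$ with $\ker D=\{0\}$. Assume that
\begin{enumerate}[label=(\alph*)]
\item either $g$ is locally conformally flat,
\item or $n\le4$ and $M$ is not simply connected.
\end{enumerate}
Then, for at least one choice of the sign, equation~\eqref{eq:SY} has a solution $\psi\in C^1$ with
\[
0<E(\psi)<2E_*.
\]
If $n\not\equiv3\pmod4$, this holds for both signs.
\end{theorem}

By the Lichnerowicz formula, the theorem covers all closed locally conformally flat spin manifolds of positive scalar curvature. By the Poincar\'e conjecture, it covers every metric without harmonic spinors on a closed spin three-manifold other than the sphere. For $n=2$, the spinorial Weierstrass representation (see~\cite{Amm09}) turns $\psi$ into a periodic branched conformal immersion of the universal cover into $\R^3$, with mean curvature $1$ and area less than $8\pi$ per fundamental domain.

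\medskip

Most earlier existence results go through the strict inequality. Besides~\cite{AHM06}, it has been obtained for generic metrics which are flat on a given small open set~\cite{ADHH14}, and in special geometric settings~\cite{IX23,JB24}. The preprint~\cite{SX21} addresses metrics which are not locally conformally flat, in dimensions $n\ge6$. Whether the strict inequality holds in every non-spherical class is asked in~\cite{SX21}, see also~\cite{WX26}. Theorem~\ref{thm:main} uses none of these results and does not depend on the answer.

We do not solve the problem on all spin manifolds. The theorem leaves out manifolds with harmonic spinors, as well as metrics which are not locally conformally flat when $n\ge5$ or $M$ is simply connected. It also does not prescribe the sign when $n\equiv3\pmod4$.

\medskip

The main obstacle above the energy $E_*$ is that, for $n\ge3$, no classification of the solutions on the sphere is available. In the scalar case, positivity rules out all bubbles but the standard one. Our second result provides a spectral substitute for positivity.

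\begin{theorem}[Rigidity of first eigenspinors]\label{thm:rigidity}
Let $n\ge2$, and let $0\ne\psi\in L^{2n/(n-1)}$ solve $D\psi=W\psi$ on the round sphere $\bS^n$, with $W=|\psi|^{2/(n-1)}$. If $\lambda_1(W)\ge1$, then $E(\psi)=E_*$.
\end{theorem}

Borrelli, Malchiodi and Wu~\cite{BMW21} showed that the solutions of energy $E_*$ are Killing spinors, up to conformal diffeomorphisms. Theorem~\ref{thm:rigidity} extends their classification to all first eigenspinors, with no assumption on the energy.

\medskip

Our approach comes from the work of Gontier and Van Den Bosch~\cite{GV26} on the Soler equation. They avoid the strongly indefinite action by taking the potential as the unknown and optimizing a first eigenvalue. That eigenvalue is a plain infimum, so one eigenspinor serves as a test function for all nearby potentials, and the Euler--Lagrange equation involves a single spinor. We use this idea at a saddle point instead of a minimum. Eigenvalue crossings would normally produce a system for several spinors there. But crossings have codimension three~\cite{vNW29}, and our families have only two parameters. We deform these families by one step of a damped self-consistent iteration, like the one used for the numerics in~\cite{GV26}.

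The min--max itself fills in a non-contractible loop of bubbles by means of a second bubble. This construction is due to Coron~\cite{Cor84} for scalar equations. It was developed in~\cite{BC88}, and used by Bahri~\cite{Bah93} to avoid the positive mass theorem in the Yamabe problem.

\section{The Dirac operator with a weight}

\subsection{First properties}\label{sec:first}

We refer to~\cite{Fri00} for spin geometry. The spinor bundle $\Sigma$ is complex, with Hermitian product $\langle\cdot,\cdot\rangle$. Clifford multiplication is skew-Hermitian and satisfies $X\cdot X\cdot\phi=-|X|^2\phi$. For a real function $v$, and with $\Delta=\dv\nabla$,
\begin{equation}\label{eq:Leibniz}
D(v\phi)=vD\phi+\nabla v\cdot\phi,\qquad
D(\nabla v\cdot\phi)=-(\Delta v)\phi-\nabla v\cdot D\phi-2\nabla_{\nabla v}\phi.
\end{equation}
We write $(w,\psi):=\Re\int\langle w,\psi\rangle$, denote the $L^p$ norm by $\|\cdot\|_p$, and set
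\[
q:=\frac{2n}{n+1},\qquad q':=\frac{2n}{n-1},\qquad\text{so that}\qquad\frac1q=\frac1{q'}+\frac1n=\frac12+\frac1{2n}.
\]
We always assume that $\ker D=\{0\}$, and put $G:=D^{-1}$. Its kernel $G(x,y)$ is smooth off the diagonal. Elliptic estimates and the Sobolev embedding give
\begin{equation}\label{eq:Sobolev}
\|Gw\|_{q'}\le C_0\|w\|_q .
\end{equation}

\subsubsection{Conformal covariance}
The spinor bundles of $g$ and $e^{2u}g$ are isometrically identified. When $g$ is replaced by $e^{2u}g$, the substitutions
\begin{equation}\label{eq:conformal}
\psi\mapsto e^{-\frac{n-1}2u}\psi,\qquad w\mapsto e^{-\frac{n+1}2u}w,\qquad V\mapsto e^{-u}V
\end{equation}
preserve the relation $D\psi=w$ and the quantities $\|\psi\|_{q'}$, $\|w\|_q$, $\|V\|_n$, $(w,\psi)$ and $\int|w|^2/V$.

In particular, a solution of $D\psi=w$ on $\R^n$ with $\psi\in L^{q'}$ and $w\in L^q$ becomes a solution on $\bS^n$ minus a point. The equation extends across this point. Indeed, a cut-off at radius $r$ produces an error bounded by $Cr^{-1}\int_{B_r}|\psi|=O(r^{(n-1)/2})$.

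\subsubsection{Symmetries}
Changing the sign of Clifford multiplication turns $D$ into $-D$, and all our arguments apply to both choices. We therefore write them for the sign $+$ in~\eqref{eq:SY}. If $n\not\equiv3\pmod4$, there is a parallel real-linear isometry of $\Sigma$ which anticommutes with $D$. It is the chirality operator for even $n$, and a real or quaternionic structure for $n\equiv1\pmod4$. This map exchanges the two signs in~\eqref{eq:SY}.

\subsubsection{Zeros and regularity}
We use the following theorem of B\"ar~\cite{Bar97}. On a connected manifold, the zero set of a nontrivial solution of $D\psi=f\psi$, with $f$ smooth, has Hausdorff dimension at most $n-2$. The next lemma is also known~\cite{Iso11}.

\begin{lemma}[Regularity]\label{lem:regularity}
A weak solution $\psi\in L^{q'}$ of~\eqref{eq:SY} is of class $C^1$, and is smooth on $\{\psi\ne0\}$. If $n=2$, it is smooth everywhere.
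\end{lemma}

\begin{proof}
Let $W:=|\psi|^{2/(n-1)}\in L^n$ and $W':=W\mathbf 1_{\{W>T\}}$. Fix $t\in(q',\infty)$. For $T$ large, the operator $GW'$ has norm at most $1/2$ on both $L^{q'}$ and $L^t$. Since $(1-GW')\psi=G((W-W')\psi)$ is bounded, the Neumann series gives $\psi\in L^t$. Hence $\psi\in W^{1,t}$ for all finite $t$, and Schauder estimates give the claims.
\end{proof}

\subsection{First bounds on the lowest eigenvalue}

As in~\cite{DGPV24}, we use the Birman--Schwinger operator $K_V:=V^{1/2}GV^{1/2}$, which is self-adjoint on $L^2$. By~\eqref{eq:Sobolev} and H\"older's inequality,
\begin{equation}\label{eq:continuity}
\|K_V-K_{V'}\|\le C_0\bigl(\|V\|_n^{1/2}+\|V'\|_n^{1/2}\bigr)\|V-V'\|_n^{1/2}.
\end{equation}
Approximating $V$ by bounded potentials, we see that $K_V$ is compact. Its nonzero eigenvalues are the inverses of those of $D\psi=\lambda V\psi$. With the convention $0/0=0$, we obtain
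\begin{equation}\label{eq:mu}
\mu(V):=\frac1{\lambda_1(V)}=\max\sigma(K_V)=\sup\Bigl\{(w,Gw),\quad\int\frac{|w|^2}V\le1\Bigr\}.
\end{equation}
By~\eqref{eq:continuity}, $\mu$ is uniformly continuous on bounded sets of potentials. We set
\[
\cB:=\{V\ge0,\ \|V\|_n\le1\},\qquad\mu_M:=\sup_{\cB}\mu=\Lambda(M)^{-1},\qquad\mu_*:=E_*^{-1/n}.
\]
If $\|w\|_q=1$, the potential $V_w:=|w|^{2/(n+1)}$ satisfies $V_w^n=|w|^2/V_w=|w|^q$. Therefore
\begin{equation}\label{eq:Vw}
V_w\in\cB\qquad\text{and}\qquad(w,Gw)\le\mu(V_w)\le\mu_M.
\end{equation}
We will apply this to the following spinors, which are constructed in Appendix~\ref{app:test}.

\begin{lemma}[Test spinors]\label{lem:test}
Let $\cK\subset M$ be compact and $\delta>0$. Assume that $n\le4$, or that $g$ is locally conformally flat near $\cK$. For $\eps\in(0,1)$, $x\in\cK$ and $\xi\in\Sigma_x$ with $|\xi|=1$, there is a spinor $w^\eps_{x,\xi}$ of norm $1$ in $L^q$, supported in $B(x,\delta)$ and depending continuously on $(x,\xi)$, such that the following hold uniformly as $\eps\to0$.
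\begin{enumerate}[label=(\roman*)]
\item The density $|w^\eps_{x,\xi}|^q$ converges weakly to the Dirac mass at $x$.
\item There is a real function $m$, which changes sign when $D$ is replaced by $-D$, with
\[
(w^\eps_{x,\xi},Gw^\eps_{x,\xi})=\mu_*+\eps^{n-1}\bigl(m(x,\xi)+o(1)\bigr).
\]
\item There is a constant $b>0$ such that, for $\operatorname{dist}(x,y)\ge3\delta$,
\[
(w^\eps_{x,\xi},Gw^\eps_{y,\xi'})=b\,\eps^{n-1}\bigl(\Re\langle\xi,G(x,y)\xi'\rangle+o(1)\bigr).
\]
\end{enumerate}
\end{lemma}

The function $m$ plays the role of the mass endomorphism of~\cite{AHM06}.

\section{A min--max version of the Keller problem}

\subsection{One step of the self-consistent iteration}

We call a pair $(V,w)$ \emph{admissible} if $V\in\cB$ and $\int|w|^2/V\le1$. This implies $\|w\|_q\le1$. Admissible pairs form a convex set, because $(V,w)\mapsto|w|^2/V$ is convex. For such a pair with $w\ne0$, we define
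\[
F:=(w,Gw),\qquad P:=\|Gw\|_{q'},\qquad\widehat V:=\Bigl(\frac{|Gw|}P\Bigr)^{\frac2{n-1}},\qquad\widehat w:=\widehat V\,\frac{Gw}P.
\]
Note that $F\le P\le C_0$. The difference $P-F$ measures how far the pair is from being self-consistent.

\begin{lemma}[Damped step]\label{lem:step}
If $(V,w)$ is admissible and $F>0$, then for all $t\in[0,1]$ the potential $(1-t)V+t\widehat V$ belongs to $\cB$, and
\[
\mu\bigl((1-t)V+t\widehat V\bigr)\ge F+2t(P-F)-3C_0t^2.
\]
\end{lemma}

\begin{proof}
We have $\int|\widehat w|^2/\widehat V=\int\widehat V^n=1$ and $(\widehat w,Gw)=P$. So $(\widehat V,\widehat w)$ is admissible, and by convexity we may use $(1-t)w+t\widehat w$ in~\eqref{eq:mu}. This gives the lower bound
\[
(1-t)^2F+2t(1-t)P-C_0t^2=F+2t(P-F)+t^2(F-2P-C_0).\qedhere
\]
\end{proof}

A sequence of admissible pairs $(V_k,w_k)$ is \emph{critical at level} $c>0$ if
\[
\mu(V_k)\to c,\qquad F_k\to c,\qquad P_k\to c.
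\]
Every sequence in $\cB$ with $\mu(V_k)\to\mu_M$ can be completed to a critical sequence. Indeed, choose $w_k$ with $F_k\to\mu_M$. Lemma~\ref{lem:step} gives $\limsup_k(P_k-F_k)\le3C_0t/2$ for every $t\in(0,1]$.

\subsection{Two-parameter families}

Let $\bD\subset\R^2$ be the closed unit disc. The next lemma is the reason for working with two parameters.

\begin{lemma}[Continuous choice of an almost first eigenspinor]\label{lem:selection}
Let $V:\bD\to\cB$ be continuous, and let $0<\tau<\min_{\bD}\mu(V)$. There is a continuous map $w:\bD\to L^q$ such that, for all $z\in\bD$, the pair $(V(z),w(z))$ is admissible and $F(z)\ge\mu(V(z))-\tau$.
\end{lemma}

\begin{proof}
The compact operators $K_{V(z)}$ form a norm-compact set. Hence there is a finite rank orthogonal projector $\Pi$ with $\|K_{V(z)}-\Pi K_{V(z)}\Pi\|\le\tau/3$ for all $z$. The restriction $A(z)$ of $\Pi K_{V(z)}\Pi$ to the range of $\Pi$ is a complex Hermitian matrix, and its top eigenvalue is at least $\mu(V(z))-\tau/3$.

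The Hermitian matrices with a multiple eigenvalue form a finite union $\mathcal S$ of submanifolds of codimension at least $3$~\cite{vNW29}. If $A_1$ is a smooth approximation of $A$, the set $\{S-A_1(z),\ S\in\mathcal S,\ z\in\bD\}$ therefore has measure zero. Adding to $A_1$ a small constant matrix outside this set, we get a continuous family $A_2$ with simple eigenvalues and $\|A_2(z)-A(z)\|\le\tau/3$.

The top eigenspaces of $A_2$ form a line bundle over $\bD$, which has a continuous unit section $\phi$. Then $(\phi,K_V\phi)=(\phi,A\phi)\ge\mu(V)-\tau$, and we take $w:=V^{1/2}\phi$.
\end{proof}

Given a continuous map $V^0:\bD\to\cB$, let $\Gamma$ be the set of continuous maps $\bD\to\cB$ which agree with $V^0$ on $\partial\bD$. We define
\begin{equation}\label{eq:minmax}
\boxed{c:=\sup_{V\in\Gamma}\ \min_{z\in\bD}\ \mu(V(z)).}
\end{equation}

\begin{proposition}[Min--max principle]\label{prop:minmax}
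If $0<c<\min_{\partial\bD}\mu(V^0)$, there is a critical sequence at level $c$.
\end{proposition}

\begin{proof}
Fix a continuous function $\theta:\R\to[0,1]$ which equals $1$ on a neighborhood of $(-\infty,c]$ and vanishes on $[\min_{\partial\bD}\mu(V^0),\infty)$. Let $t>0$ be small. Choose $V\in\Gamma$ with $\mu(V)\ge c-t^2$ on $\bD$, and let $w$ be given by Lemma~\ref{lem:selection} with $\tau=t^2$. Then $F\ge c-2t^2>0$ on $\bD$.

Put $t(z):=t\,\theta(\mu(V(z)))$. The map $z\mapsto(1-t(z))V(z)+t(z)\widehat V(z)$ belongs to $\Gamma$, so $\mu\le c$ at one of its values. At the corresponding point $z$, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:atz}
F+2t(z)(P-F)\le c+3C_0t^2.
\end{equation}
Since $P\ge F$, we deduce that
\[
c-2t^2\le F\le\mu(V(z))\le F+t^2\le c+(3C_0+1)t^2.
\]
In particular $t(z)=t$ if $t$ is small. Then~\eqref{eq:atz} yields $0\le P-F\le(1+\frac32C_0)t$. It remains to let $t\to0$.
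\end{proof}

\section{Existence of solutions}

In this section we prove Theorem~\ref{thm:main}. We use Theorem~\ref{thm:rigidity}, whose independent proof is in Section~\ref{sec:rigidity}.

\subsection{The Euler--Lagrange equation}

We call $(\psi_k)\subset W^{1,q}$ a \emph{Palais--Smale sequence of energy} $E<\infty$ if
\[
\|D\psi_k-W_k\psi_k\|_q\to0\quad\text{and}\quad\int W_k^n\to E,\qquad\text{where}\quad W_k:=|\psi_k|^{\frac2{n-1}}.
\]
For such a sequence, $(D\psi_k,\psi_k)\to E$ and $\|D\psi_k\|_q^2\to E^{1+1/n}$. So~\eqref{eq:Vw} implies that
\begin{equation}\label{eq:gap}
E=0\qquad\text{or}\qquad E\ge\mu_M^{-n}.
\end{equation}

\begin{lemma}[Approximate solutions]\label{lem:PS}
Let $(V_k,w_k)$ be critical at level $c$. Then $\psi_k:=c^{-(n+1)/2}Gw_k$ is a Palais--Smale sequence of energy $c^{-n}$. Moreover $\|W_k-V_k/c\|_n\to0$ and $\mu(W_k)\to1$.
\end{lemma}

\begin{proof}
Both $w_k$ and $\widehat w_k$ lie in the unit ball of $L^q$. Their pairings with the unit vector $Gw_k/P_k$ of $L^{q'}$ are $F_k/P_k\to1$ and $1$. By uniform convexity, $\|w_k-\widehat w_k\|_q\to0$.

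The Cauchy--Schwarz inequality gives $\int V_k|Gw_k|^2\ge F_k^2$. Pairing $V_k$ and $\widehat V_k$ with the unit vector $|Gw_k|^2/P_k^2$ of $L^{n/(n-1)}$, we obtain $\|V_k-\widehat V_k\|_n\to0$ in the same way. The claims now follow from~\eqref{eq:continuity} and from
\[
D\psi_k=c^{-\frac{n+1}2}w_k,\qquad
W_k=\frac1c\Bigl(\frac{P_k}c\Bigr)^{\frac2{n-1}}\widehat V_k,\qquad
W_k\psi_k=c^{-\frac{n+1}2}\Bigl(\frac{P_k}c\Bigr)^{\frac{n+1}{n-1}}\widehat w_k.\qedhere
\]
\end{proof}

\subsection{Compactness}

The first two steps of the next proof are the usual bubbling analysis~\cite{Str84,Iso11}. The third uses the additional information $\mu(W_k)\to1$.

\begin{proposition}[Compactness]\label{prop:compactness}
Let $(V_k,w_k)$ be critical at a level $c>2^{-1/n}\mu_M$. Then, along a subsequence, one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The spinors $\psi_k$ converge in $L^{q'}$ to a solution of $D\psi=|\psi|^{2/(n-1)}\psi$ of energy $c^{-n}$.
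\item We have $c=\mu_*$, and $V_k^n$ converges weakly to a Dirac mass.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E:=c^{-n}<2\mu_M^{-n}$. We pass to subsequences freely.

\smallskip
\noindent\textbf{Step 1: choice of a scale.} Let $\delta_0\in(0,E)$ be small, and choose $x_k\in M$ and $r_k>0$ with
\[
\int_{B(x_k,r_k)}W_k^n=\max_{x\in M}\int_{B(x,r_k)}W_k^n=\delta_0.
\]
Suppose first that $r_k\ge r>0$. The sequence $\psi_k$ is bounded in $W^{1,q}$. It converges weakly in this space, strongly in $L^q$ and almost everywhere, to a solution $\psi$ of the equation. Put $W:=|\psi|^{2/(n-1)}$, so that $|W_k\psi_k-W\psi|\le C(W_k+W)|\psi_k-\psi|$. If $\chi$ is a smooth function supported in a ball of radius $r$, then~\eqref{eq:Sobolev} gives
\begin{equation}\label{eq:small}
\|\chi(\psi_k-\psi)\|_{q'}\le C_0\|\chi(W_k\psi_k-W\psi)\|_q+o(1)
\le2CC_0\delta_0^{1/n}\|\chi(\psi_k-\psi)\|_{q'}+o(1).
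\end{equation}
For $\delta_0$ small, the convergence is thus strong in $L^{q'}$, and (A) holds.

Suppose now that $r_k\to0$ and $x_k\to x$. We pass to the metric $g_k:=r_k^{-2}g$ by~\eqref{eq:conformal}, which changes neither $C_0$ nor $\mu$. We use normal coordinates at $x_k$ and trivialize $\Sigma$ by radial parallel transport. The metrics $g_k$ and their Dirac operators then converge to the Euclidean ones in $C^\infty_{\rm loc}(\R^n)$. The argument of~\eqref{eq:small} applies in every Euclidean ball of radius $1/2$. Hence the rescaled spinors converge in $L^{q'}_{\rm loc}$ to a solution $\Psi$ on $\R^n$, whose energy $E_1$ lies in $[\delta_0,E]$.

\smallskip
\noindent\textbf{Step 2: the bubble carries all the energy.} Let $R_k\to\infty$ so slowly that $R_kr_k\to0$ and that the integrals of $W_k^n$ over $B(x_k,R_kr_k)$ and $B(x_k,2R_kr_k)$ both tend to $E_1$. Take a cut-off function $\chi_k$ equal to $1$ on the first ball, supported in the second, and with $\|\nabla\chi_k\|_n\le C$.

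On the annulus between the balls, $\psi_k\to0$ in $L^{q'}$. It follows that $\|\nabla\chi_k\cdot\psi_k\|_q\to0$, and that $\chi_k\psi_k$ and $(1-\chi_k)\psi_k$ are Palais--Smale sequences of energies $E_1$ and $E-E_1$. By~\eqref{eq:gap} we have $E_1\ge\mu_M^{-n}$. Then $E-E_1<\mu_M^{-n}$, and~\eqref{eq:gap} forces $E_1=E$. Consequently $W_k^n\rightharpoonup E\delta_x$ and $V_k^n\rightharpoonup\delta_x$.

\smallskip
\noindent\textbf{Step 3: the bubble is a first eigenspinor.} We work with the rescaled quantities, and set $W:=|\Psi|^{2/(n-1)}$. Let $\phi$ be a smooth compactly supported spinor on $\R^n$ with $\|\phi\|_2=1$. Then $f_k:=W_k^{1/2}\phi$ converges in $L^q$ to $f:=W^{1/2}\phi$.

Let $u_k$ solve $Du_k=f_k$ on $(M,g_k)$. By~\eqref{eq:Sobolev}, $u_k$ is bounded in $L^{q'}$. It converges weakly in $L^{q'}_{\rm loc}$ to some $u\in L^{q'}(\R^n)$ with $Du=f$, and
\[
(f,u)=\lim_k\,(f_k,u_k)\le\lim_k\mu(W_k)=1.
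\]
We transport $\Psi$, $W$, $f$ and $u$ to $\bS^n$ as in Section~\ref{sec:first}. There $u=Gf$, so the last inequality reads $(\phi,K_W\phi)\le1$ for a dense set of unit vectors $\phi\in L^2(\bS^n)$. Thus $\lambda_1(W)\ge1$ on the sphere. Theorem~\ref{thm:rigidity} gives $E=E_1=E_*$, that is $c=\mu_*$.
\end{proof}

\subsection{Filling a loop of bubbles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A closed simply connected locally conformally flat manifold is conformal to the round sphere~\cite{Kui49}, where Killing spinors give solutions. So in both cases (a) and (b) we may assume that $M$ is not simply connected. By Section~\ref{sec:first}, it suffices to find a weak solution for one of the signs. We argue by contradiction, and assume that there is no solution with energy in $(0,2E_*)$, for either sign.

\smallskip
\noindent\textbf{Step 1: almost optimal potentials concentrate.} We have $\mu_M\ge\mu_*$ by Lemma~\ref{lem:test}(ii). Let $V_k\in\cB$ satisfy $\mu(V_k)\to\mu_M$, and complete it to a critical sequence. Our assumption excludes alternative (A) of Proposition~\ref{prop:compactness}. Hence $\mu_M=\mu_*$, and a subsequence of $V_k^n$ converges to a Dirac mass.

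Fix an embedding $\iota:M\to\R^\ell$ and a tubular neighborhood $\mathcal T$, with retraction $\pi:\mathcal T\to M$. By the above, there is $\eta\in(0,\mu_*)$ such that the barycenter $\int\iota V^n/\int V^n$ lies in $\mathcal T$ whenever $V\in\cB$ and $\mu(V)>\mu_*-\eta$. On this set of potentials, we get a continuous map
\[
\beta(V):=\pi\Bigl(\frac{\int\iota\,V^n}{\int V^n}\Bigr)\in M.
\]

\smallskip
\noindent\textbf{Step 2: choice of a loop.} Fix $y\in M$ and a unit spinor $\xi_0\in\Sigma_y$. The spinor $H:=G(\cdot,y)\xi_0$ is harmonic and nontrivial on the connected manifold $M\setminus\{y\}$. By B\"ar's theorem, the set $Z:=\{y\}\cup\{H=0\}$ has Hausdorff dimension at most $n-2$.

Take a smooth non-contractible loop $\gamma_0$, trivialize the oriented bundle $\gamma_0^*TM$, and consider the loops $s\mapsto\exp_{\gamma_0(s)}a$ for small $a\in\R^n$. The values of $a$ for which this loop meets $Z$ form a locally Lipschitz image of a subset of $\bS^1\times Z$, hence a null set. We can thus fix a non-contractible loop $\gamma$ in $M\setminus Z$. We set
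\[
\xi(s):=\frac{H(\gamma(s))}{|H(\gamma(s))|}.
\]

We apply Lemma~\ref{lem:test} with $\cK=\gamma(\bS^1)\cup\{y\}$ and $3\delta=\operatorname{dist}(y,\gamma(\bS^1))$. Since $\mu_M=\mu_*$, property (ii) and~\eqref{eq:Vw} imply $m\le0$. The same argument for $-D$ gives $m\ge0$. Therefore $m\equiv0$.

\smallskip
\noindent\textbf{Step 3: lower bound on the min--max level.} For $z=\rho e^{is}\in\bD$, we define
\[
w(z):=\rho^{1/q}\,w^\eps_{\gamma(s),\xi(s)}+(1-\rho)^{1/q}\,w^\eps_{y,\xi_0},\qquad V^0(z):=V_{w(z)}.
\]
The two terms have disjoint supports, so $\|w(z)\|_q=1$, and $V^0:\bD\to\cB$ is continuous. By~\eqref{eq:Vw} and Lemma~\ref{lem:test}, we have, uniformly in $z$,
\[
\mu(V^0(z))\ge\Bigl(\rho^{1+\frac1n}+(1-\rho)^{1+\frac1n}\Bigr)\mu_*
+2b\,\eps^{n-1}\bigl(\rho(1-\rho)\bigr)^{\frac1q}|H(\gamma(s))|+o(\eps^{n-1}).
\]
The coefficient of $\mu_*$ is at least $2^{-1/n}$, with equality only at $\rho=1/2$. For $\rho\in[1/4,3/4]$, the second term dominates the error. For the other values of $\rho$, the first term exceeds $2^{-1/n}\mu_*$ by a fixed amount. So, for small $\eps$, the level~\eqref{eq:minmax} satisfies $c>2^{-1/n}\mu_*$.

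\smallskip
\noindent\textbf{Step 4: upper bound and conclusion.} By Lemma~\ref{lem:test}(i)--(ii), we may fix $\eps$ so small that, in addition, $\mu(V^0)>\mu_*-\eta$ on $\partial\bD$ and the loop $\beta\circ V^0|_{\partial\bD}$ is homotopic to $\gamma$. If some $V\in\Gamma$ satisfied $\mu(V)>\mu_*-\eta$ on all of $\bD$, then $\beta\circ V$ would contract this loop. Hence
\[
2^{-1/n}\mu_*<c\le\mu_*-\eta<\min_{\partial\bD}\mu(V^0).
\]
Proposition~\ref{prop:minmax} provides a critical sequence at level $c$. Since $\mu_M=\mu_*$, Proposition~\ref{prop:compactness} applies, and $c\ne\mu_*$ rules out (B). We obtain a solution of energy $c^{-n}\in(E_*,2E_*)$, which is the desired contradiction.
\end{proof}

\begin{remark}
For $n\ge5$, the proof needs conformal flatness only in a neighborhood of one non-contractible loop, since $y$ and $\gamma$ can be chosen in that neighborhood.
\end{remark}

\section{Rigidity of first eigenspinors on the sphere}\label{sec:rigidity}

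We now prove Theorem~\ref{thm:rigidity}. The idea is to test~\eqref{eq:mu} with a twistor spinor $\phi$ of the metric $W^2g_0$, where $g_0$ is the round metric. Twistor spinors satisfy $D^2\phi=\frac{nR}{4(n-1)}\phi$, where $R$ is the scalar curvature~\cite{BFGK91}. An upper bound on $R$ thus produces a small eigenvalue, but of unknown sign. To get a positive one we use $\phi+D^{-1}\phi$. Since $W$ may vanish, we compute in the round metric and truncate $W$ from below.

\subsection{Two computations}

Fix a Killing spinor $\kappa$ on $\bS^n$, with $\nabla_X\kappa=-\frac12X\cdot\kappa$ and $|\kappa|=1$. Then $D\kappa=\frac n2\kappa$. For real functions or distributions $a$ and $v$, the formulas~\eqref{eq:Leibniz} give
\begin{equation}\label{eq:Killing}
D(a\kappa+\nabla v\cdot\kappa)=\Bigl(\frac n2a-\Delta v\Bigr)\kappa+\Bigl(\nabla a-\frac{n-2}2\nabla v\Bigr)\cdot\kappa.
\end{equation}

\begin{lemma}[Positivity]\label{lem:positivity}
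Let $f$ be a real Lipschitz function on $\bS^n$. Then $G(f\kappa)$ is of class $C^1$, and
\[
\Re\langle G(f\kappa),\kappa\rangle=
\begin{cases}
\frac{n-2}2\,L^{-1}f&\text{if }n\ge3,\\[2pt]
\frac1{4\pi}\int f&\text{if }n=2,
\end{cases}
\qquad\text{where}\quad L:=-\Delta+\frac{n(n-2)}4.
\]
\end{lemma}

\begin{proof}
If $n\ge3$, take $v=L^{-1}f$ and $a=\frac{n-2}2v$. If $n=2$, take $a=\frac1{4\pi}\int f$ and solve $-\Delta v=f-a$. In both cases $v\in C^2$, and~\eqref{eq:Killing} shows that $G(f\kappa)=a\kappa+\nabla v\cdot\kappa$. Finally, $\Re\langle\nabla v\cdot\kappa,\kappa\rangle=0$.
\end{proof}

Let $h(t):=\frac2{n-2}t^{(n-2)/2}$ if $n\ge3$, and $h(t):=\log t$ if $n=2$. In both cases $h'(t)=t^{n/2-2}$. The following is the pointwise form of Hijazi's inequality~\cite{Hij86}.

\begin{lemma}[Curvature bound]\label{lem:curvature}
Let $\psi$ and $W$ be as in Theorem~\ref{thm:rigidity}. On the open set $\{W>0\}$, we have
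\[
W^{\frac n2+1}-\frac{n^2}4W^{\frac n2-1}+\frac n2\Delta h(W)\ge0.
\]
\end{lemma}

\begin{proof}
On this set $\psi$ is smooth. By~\eqref{eq:conformal}, $\widetilde\psi:=\psi/|\psi|$ solves $\widetilde D\widetilde\psi=\widetilde\psi$ in the metric $\widetilde g:=W^2g_0$. Since $|\widetilde\psi|=1$, the Lichnerowicz formula and the inequality $|\widetilde D\widetilde\psi|^2\le n|\widetilde\nabla\widetilde\psi|^2$ give
\[
1=|\widetilde\nabla\widetilde\psi|^2+\frac{\widetilde R}4\ge\frac1n+\frac{\widetilde R}4.
\]
The claim follows from the transformation law of the scalar curvature,
\[
\frac{n\widetilde R}{4(n-1)}\,W^{\frac n2+1}=\frac{n^2}4W^{\frac n2-1}-\frac n2\Delta h(W).\qedhere
\]
\end{proof}

\subsection{The test spinor}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Recall that $\psi\in C^1$ by Lemma~\ref{lem:regularity}, and that $\mu(W)\le1$ by assumption.

\smallskip
\noindent\textbf{Step 1: truncation.} For $\tau\in(0,1)$, the function $U:=\max(W,\tau)$ is positive and Lipschitz. Consider the distribution
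\[
\nu_\tau:=U^{\frac n2+1}-\frac{n^2}4U^{\frac n2-1}+\frac n2\Delta h(U).
\]
Kato's inequality gives $\Delta h(U)\ge\mathbf 1_{\{W>\tau\}}\Delta h(W)$. By Lemma~\ref{lem:curvature},
\[
\nu_\tau\ge-\frac{n^2}4\,\tau^{\frac n2-1}\,\mathbf 1_{\{W\le\tau\}}.
\]
So $\nu_\tau$ is a finite signed measure, and the mass of its negative part tends to $0$ as $\tau\to0$. For $n=2$ this uses that $\{W=0\}$ is a null set, which follows from B\"ar's theorem.

\smallskip
\noindent\textbf{Step 2: an identity.} We define
\[
\phi_1:=U^{\frac n2}\kappa,\qquad\phi_2:=G(U\phi_1),\qquad
\zeta:=\frac{D\phi_1}U=\frac n2\Bigl(U^{\frac n2-1}\kappa+\nabla h(U)\cdot\kappa\Bigr).
\]
Since $\nabla U^{n/2-1}=\frac{n-2}2\nabla h(U)$, formula~\eqref{eq:Killing} gives $D\zeta=U\phi_1-\nu_\tau\kappa$. In other words,
\[
D(\zeta-\phi_2)=-\nu_\tau\kappa.
\]
Let $\Phi:=\phi_1+\phi_2$ and $w:=D\Phi=U(\zeta+\phi_1)$. Then $w/U-Gw=\zeta-\phi_2$, and an integration by parts yields
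\begin{equation}\label{eq:identity}
\int\frac{|w|^2}U-(w,Gw)=(D\Phi,\zeta-\phi_2)=-\int\Re\langle\Phi,\kappa\rangle\,d\nu_\tau.
\end{equation}
To justify it, note that $\zeta-\phi_2$ is bounded and that $\Phi$ is Lipschitz. We can therefore approximate $\Phi$ by smooth spinors, both uniformly and in $H^1$.

\smallskip
\noindent\textbf{Step 3: the measures $\nu_\tau$ tend to zero.} We have
\[
\Re\langle\Phi,\kappa\rangle=U^{\frac n2}+\Re\bigl\langle G(U^{\frac n2+1}\kappa),\kappa\bigr\rangle.
\]
Here $W\le U\le C$ and $W\not\equiv0$. For $n\ge3$, the kernel of $L^{-1}$ is positive. So Lemma~\ref{lem:positivity} shows that $\Re\langle\Phi,\kappa\rangle$ lies between two positive constants independent of $\tau$.

Next, $U^{(n-1)/2}=\max(|\psi|,\tau^{(n-1)/2})$, and hence
\[
\frac{|w|^2}U\le C\Bigl(U^{n+1}+U^{n-1}+\bigl|\nabla U^{\frac{n-1}2}\bigr|^2\Bigr)\le C'\bigl(1+|\nabla\psi|^2\bigr).
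\]
Thus $\int|w|^2/U$ stays bounded as $\tau\to0$. By~\eqref{eq:mu}, the left side of~\eqref{eq:identity} is at least $(1-\mu(U))\int|w|^2/U$. Since $\mu(U)\to\mu(W)\le1$, we get
\[
\limsup_{\tau\to0}\int\Re\langle\Phi,\kappa\rangle\,d\nu_\tau\le0.
\]
Together with Step~1, this proves that $\nu_\tau\to0$ in total variation.

\smallskip
\noindent\textbf{Step 4: conclusion.} If $n=2$, the total mass of $\nu_\tau$ is $\int U^2-4\pi$. Hence $E(\psi)=\int W^2=4\pi=E_*$.

If $n\ge3$, we pass to the limit in the sense of distributions. The continuous function $u:=W^{(n-2)/2}$ solves
\[
Lu=\frac{n-2}n\,u^{\frac{n+2}{n-2}}.
\]
It is therefore positive and smooth, and $W^2g_0$ has constant scalar curvature $4(n-1)/n$. By Obata's theorem~\cite{Oba71}, a metric of constant scalar curvature which is conformal to $g_0$ is round. Here its radius is $n/2$, so its volume $E(\psi)$ equals $E_*$.
\end{proof}

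\appendix

\section{Explicit test spinors}\label{app:test}

We prove Lemma~\ref{lem:test}. The spinors are truncations of the standard bubbles used in~\cite{AHM06,AGHM08}. All estimates below are uniform in $(x,\xi)$.

\smallskip
\noindent\textbf{Step 1: choice of a conformal metric.} For $x\in\cK$, we choose a metric $g_x=e^{2u_x}g$ depending smoothly on $x$, with $u_x(x)=0$. We denote by $r$ the $g_x$-distance to $x$, and put $X:=\nabla(r^2/2)$. It is enough to define $u_x$ near $x$ and to extend it with a cut-off.

If $n\ge5$, we take $g_x$ flat near $x$. Composing a conformal chart with a M\"obius map, we can achieve $u_x(x)=0$ and $du_x(x)=0$. By Liouville's theorem, these conditions determine $u_x$ near $x$, and the dependence on $x$ is smooth.

If $n\le4$, we require that
\begin{equation}\label{eq:normal}
\Ric(X,X)=O(r^4).
\end{equation}
These are the first two steps in the construction of conformal normal coordinates~\cite[Section~5]{LP87}. A conformal factor $u$ which is a homogeneous polynomial of degree $k$ in normal coordinates changes the leading term of $\Ric(X,X)$, of degree $k$, by $-(n-2)k(k-1)u-r^2\Delta u$. For $n\ge3$, this linear map is invertible on such polynomials. For $n=2$, the term to be removed is a multiple of $r^2$, and there is a unique solution $u$ divisible by $r^2$. Taking $k=2$ and then $k=3$ gives~\eqref{eq:normal}, smoothly in $x$.

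We work in the metric $g_x$, and return to $g$ by~\eqref{eq:conformal} at the end.

\smallskip
\noindent\textbf{Step 2: radially parallel spinors.} We extend $\xi$ by parallel transport along radial geodesics, so that $\nabla_X\xi=0$ and $\nabla\xi=O(r)$. We write $(\eps\pm X)\cdot\phi:=\eps\phi\pm X\cdot\phi$ and $\varrho:=(\eps^2+r^2)^{1/2}$. By~\eqref{eq:Leibniz},
\[
D\bigl((\eps-X)\cdot\xi\bigr)=n\xi+\mathcal R_\eps,\qquad
\mathcal R_\eps:=(\eps+X)\cdot D\xi+(\dv X-n)\xi.
\]
In the flat case, $\mathcal R_\eps=0$ near $x$. If $n\le4$, we claim that
\begin{equation}\label{eq:remainder}
|\mathcal R_\eps|\le C\varrho^3,\qquad\bigl|\Re\langle\mathcal R_\eps,(\eps-X)\cdot\xi\rangle\bigr|\le C\varrho^5.
\end{equation}

Indeed, the volume density in normal coordinates is
\[
1-\tfrac16R_{ij}x^ix^j-\tfrac1{12}R_{ij,k}x^ix^jx^k+O(r^4).
\]
By~\eqref{eq:normal} it equals $1+O(r^4)$, and therefore $\dv X=n+O(r^4)$. Next, let $(e_i)$ be a radially parallel orthonormal frame. Then $[X,e_i]=-\nabla_{e_i}X=-e_i+O(r^2)$ and
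\[
\nabla_X\nabla_{e_i}\xi=R^\Sigma(X,e_i)\xi+\nabla_{[X,e_i]}\xi.
\]
The identity $\sum_ie_i\cdot R^\Sigma(X,e_i)\xi=-\frac12\Ric(X)\cdot\xi$ then gives
\[
\nabla_XD\xi+D\xi=-\tfrac12\Ric(X)\cdot\xi+O(r^3).
\]
Since $\Ric(X)=O(r^2)$, a comparison of Taylor expansions yields
\[
D\xi=Y\cdot\xi+O(r^3),\qquad Y:=-\tfrac16\Ric(X)=O(r^2).
\]
This proves the first bound in~\eqref{eq:remainder}. For the second, we use that $\Re\langle Y\cdot\xi,\xi\rangle=0$ and $\Re\langle Y\cdot\xi,X\cdot\xi\rangle=g_x(X,Y)=O(r^4)$. Hence
\[
\Re\langle\mathcal R_\eps,(\eps-X)\cdot\xi\rangle
=\Re\bigl\langle D\xi,(\eps^2-r^2)\xi-2\eps X\cdot\xi\bigr\rangle+\eps(\dv X-n)=O(\varrho^5).
\]

\smallskip
\noindent\textbf{Step 3: the expansion.} Let $\chi(r)\in[0,1]$ be a smooth cut-off function, equal to $1$ near $0$ and with sufficiently small support. We set
\[
\phi_\eps:=\chi\,\varrho^{-n}(\eps-X)\cdot\xi,\qquad v_\eps:=\frac{n\eps}{\varrho^2}\,\phi_\eps,\qquad
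w^\eps_{x,\xi}:=\frac{v_\eps}{\|v_\eps\|_q}.
\]
Since $\nabla\varrho^{-n}=-n\varrho^{-n-2}X$, we find
\[
D\phi_\eps=v_\eps+f_\eps,\qquad f_\eps:=\varrho^{-n}\bigl(\chi\mathcal R_\eps+\nabla\chi\cdot(\eps-X)\cdot\xi\bigr).
\]
It follows that
\begin{equation}\label{eq:expansion}
(v_\eps,Gv_\eps)=(v_\eps,\phi_\eps)-(f_\eps,\phi_\eps)+(f_\eps,Gf_\eps).
\end{equation}

In the flat case, $f_\eps$ vanishes near $x$. For $n\le4$, \eqref{eq:remainder} gives $|f_\eps|\le Cr^{-1}\in L^q$ and $|\Re\langle f_\eps,\phi_\eps\rangle|\le Cr^{1-n}\in L^1$. By dominated convergence and~\eqref{eq:Sobolev}, the sum of the last two terms in~\eqref{eq:expansion} tends to
\[
m_0:=-\int\Re\langle f_0,\phi_0\rangle+(f_0,Gf_0).
\]
The convergence is uniform in $(x,\xi)$, because the dominating functions are fixed and $f_\eps$, $\phi_\eps$ converge uniformly away from $r=0$. If Clifford multiplication changes sign, then $\phi_0=-\chi r^{-n}X\cdot\xi$ and $G$ change sign, while $f_0$, which equals $D\phi_0$ away from $x$, does not. So $m_0$ changes sign.

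Let $I:=\int_{\R^n}(1+|x|^2)^{-n}dx=2^{-n}|\bS^n|$. For $j\in\{2,q\}$, we have
\[
\int\chi^j\eps^n\varrho^{-2n}=I+o(\eps^{n-1}).
\]
Indeed, the cut-off contributes $O(\eps^n)$. The volume density contributes nothing in the flat case, and $O(\eps^n|\log\eps|)$ if $n\le4$. Since $|\phi_\eps|=\chi\varrho^{1-n}$, we obtain
\[
(v_\eps,\phi_\eps)=n\eps^{1-n}\bigl(I+o(\eps^{n-1})\bigr),\qquad
\|v_\eps\|_q^2=n^2\eps^{1-n}\bigl(I^{1+\frac1n}+o(\eps^{n-1})\bigr).
\]
As $n^{-1}I^{-1/n}=\mu_*$, this proves (ii) with $m=n^{-2}I^{-1-1/n}m_0$. Property (i) holds because $|w^\eps_{x,\xi}|^q$ is proportional to $\chi^q\eps^n\varrho^{-2n}$.

Finally, $v_\eps=\chi\,\eps^{-n}v(\cdot/\eps)$ in normal coordinates, where
\[
v(x):=\frac{n\,(1-x)\cdot\xi}{(1+|x|^2)^{(n+2)/2}}\in L^1(\R^n),\qquad\int_{\R^n}v=|\bS^{n-1}|\,\xi.
\]
So $v_\eps$ converges, as a measure, to $|\bS^{n-1}|\,\xi\,\delta_x$. This remains true in the metric $g$, because $u_x(x)=0$. Since $G(x,y)$ is smooth off the diagonal, (iii) follows with $b=n^{-2}I^{-1-1/n}|\bS^{n-1}|^2$.\qed

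\end{document}
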